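\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\e{\varepsilon}
\def\cP{{\mathcal P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Regularity of periodic solutions of BO]{On the regularity of time periodic solutions\\ of the Benjamin--Ono equation on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how regular a $T$--periodic solution of the Benjamin--Ono equation on the torus can be without being a finite gap solution. For every irrational $T/\pi$ such solutions exist in $H^{2/5}$, and we compute the critical Sobolev exponent for almost every value of the $L^2$--norm. For almost every $T$ they exist in $H^s$ if $s<1/2$ and do not exist if $s>3/5$. We also determine all periods for which they can be $C^\infty$--smooth.
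\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper is about time periodic solutions of the Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
\partial_t u = H\partial_x^2u-\partial_x(u^2)\,,\qquad x\in\T=\R/2\pi\Z\,,\quad t\in\R\,,
\end{equation}
where $H$ is the Fourier multiplier with symbol $-i\,{\rm sign}(n)$. We work in the Sobolev spaces $H^s_{r,0}$, $s>-1/2$, of real valued distributions with mean zero, and identify a solution with its initial value.

\medskip
\noindent
{\bf Birkhoff coordinates.} We use the following results of G\'erard \& Kappeler \cite{GK} and G\'erard \& Kappeler \& Topalov \cite{GKT1} (see also \cite[Theorem 4]{GKT2}). There is a map $\Phi:u\mapsto(\zeta_n(u))_{n\ge1}$ which, for each $s>-1/2$, is a homeomorphism from $H^s_{r,0}$ onto the space of complex sequences with $\sum n^{1+2s}|\zeta_n|^2<\infty$. In terms of the {\em gaps} $\gamma_n:=|\zeta_n|^2$, the flow of \eqref{BO} is
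\begin{equation}\label{flow}
\zeta_n(t)=e^{i\omega_nt}\zeta_n(0)\,,\qquad \omega_n=n^2-2\sum_{k\ge1}\min(k,n)\gamma_k\,.
\end{equation}
The {\em mass} of $u\in L^2_{r,0}:=H^0_{r,0}$ satisfies
\begin{equation}\label{mass}
M(u):=\frac1{2\pi}\int_0^{2\pi}u^2\,dx=2\sum_{k\ge1}k\gamma_k\,.
\end{equation}
A solution is {\em finite gap} if only finitely many $\gamma_n$ are positive, and {\em infinite gap} otherwise. The finite gap solutions are the multiphase solutions of \cite{SI}, \cite{DK}. For those which are periodic in time, see \cite{AW}, \cite{Wi}.

\medskip
\noindent
{\bf Periodic solutions with a given period.} Let $\cP_T$ be the set of infinite gap solutions with $u(t+T)=u(t)$ for all $t$. G\'erard \& Kappeler \& Topalov \cite[Theorem 5]{GKT2} proved that
\begin{equation}\label{GKT}
\cP_T\cap L^2_{r,0}\ne\emptyset\quad\Longleftrightarrow\quad T/\pi\notin\Q\,.
\end{equation}
Their examples are not in $H^1_{r,0}$, and no regularity beyond $L^2$ is obtained for them. To our knowledge, this is the only earlier result on $\cP_T$. We study the critical exponent
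$$
\sigma(T):=\sup\{s\,|\,\cP_T\cap H^s_{r,0}\neq\emptyset\}\,.
$$
It depends on the arithmetic of
$$
\alpha:=T/2\pi\,.
$$
For irrational $\alpha$, let $w_-$ be the supremum of all $v$ such that $0<q\alpha-a<q^{-v}$ has infinitely many solutions $(a,q)\in\Z\times\N$. Define $w_+$ in the same way with $0<a-q\alpha<q^{-v}$, and put $w:=\max(w_-,w_+)$. Then $1\le w_\pm\le\infty$, and $w=1$ for almost every $\alpha$.

\begin{theorem}\label{every period}
(i) For every $T>0$ with $T/\pi$ irrational,
$$
\sigma(T)\ge\frac{\sqrt{113}-9}{4}=0.4075\ldots
$$
If $w\le2$ or $w=\infty$, then $\sigma(T)\ge1/2$.\\
(ii) There exists $T>0$ with $T/\pi$ irrational and $\sigma(T)=1/2$.\\
(iii) If $T/\pi$ is rational, $\cP_T$ contains a solution which belongs to $H^s_{r,0}$ for all $-1/2<s<0$.
\end{theorem}

\begin{remark}
Item (i) improves the existence part of \eqref{GKT} from $L^2$ to $H^{2/5}$, for the same periods. By item (ii), no such statement holds beyond the energy space $H^{1/2}$. Item (iii) shows that the nonexistence part of \eqref{GKT} is sharp: $\sigma(T)=0$ if $T/\pi\in\Q$.
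\end{remark}

\noindent
{\bf Periodic solutions with a given mass.} For $M>0$, let $\sigma(T,M)$ be the supremum of all $s\ge0$ such that $\cP_T\cap H^s_{r,0}$ contains a solution of mass $M$. For typical $M$ we find its exact value.

\begin{theorem}\label{typical mass}
Let $T/\pi$ be irrational. For almost every $M>0$,
$$
\sigma(T,M)=\min\Big(\frac12\,,\frac1w\Big)\,,
$$
and no solution in $\cP_T$ of mass $M$ belongs to $H^{1/2}_{r,0}$. In particular, for almost every $T$ and almost every $M$, an infinite gap $T$--periodic solution of mass $M$ exists in $H^s_{r,0}$ if and only if $s<1/2$.
\end{theorem}

\noindent
{\bf Rigidity and smooth solutions.} The next two results concern all masses at once.

\begin{theorem}\label{typical period}
For almost every $T>0$, one has $1/2\le\sigma(T)\le3/5$. Hence, for such $T$, every $T$--periodic solution in $H^s_{r,0}$ with $s>3/5$ is a finite gap solution.
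\end{theorem}

\begin{theorem}\label{smooth}
Let $T/\pi$ be irrational.\\
(i) One has $(w_--1)/2\le\sigma(T)\le w_-$.\\
(ii) $\cP_T$ contains a $C^\infty$--smooth solution if and only if $w_-=\infty$. These periods form a dense $G_\delta$ set of measure zero.\\
(iii) If $\alpha$ is a quadratic irrational which is smaller than its conjugate, for example $\alpha=2-\sqrt2$, then $\cP_T\cap H^s_{r,0}\neq\emptyset$ if and only if $s<1$.
\end{theorem}

\begin{remark}
Wilkening \cite[Section 1]{Wi} expressed the belief that multiphase solutions account for all space and time periodic solutions of \eqref{BO}. By \eqref{GKT} this fails for rough solutions. Theorem \ref{smooth}(ii) shows that it also fails for smooth ones, while Theorem \ref{typical period} confirms it, at mean zero, for almost every period. The condition on the mean matters, see Remark \ref{mean}.
\end{remark}

\begin{remark}\label{open}
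We expect that $\sigma(T)\ge1/2$ whenever $T/\pi$ is irrational, with equality for almost every $T$. We prove neither statement in full, but reduce each to an unproved assertion in number theory. The first would hold if Lemma \ref{squares}, on gaps between squares modulo $q$, were true for all $g>0$ instead of $g>1/4$. The second would hold if almost every $\alpha$ had property $(E_\kappa)$ of Section \ref{distribution} for all $\kappa>0$, as independent random points do. We use it with $\kappa=1/2$.
\end{remark}

\noindent
{\bf Quasiperiodic solutions.} Let $\nu\in\R^r$, $r\ge2$, have $\Q$--linearly independent components. A solution is {\em $\nu$--quasiperiodic} in $H^s_{r,0}$ if it equals $U(t\nu)$ for a continuous map $U:\T^r\to H^s_{r,0}$.

\begin{theorem}\label{quasi}
For any such $\nu$ and any $s>-1/2$, the $\nu$--quasiperiodic solutions with $\gamma_n>0$ for all $n$ are dense in $H^s_{r,0}$. They can be chosen to be $C^\infty$--smooth, or to lie in no $H^{s'}_{r,0}$ with $s'>s$.
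\end{theorem}

This extends \cite[Theorem 6]{GKT2}, which provides a nonsmooth example for $\nu=(1,b)$. Almost periodic solutions whose orbit closures are not tori were recently found by Baroni \cite{Ba}.

\medskip

We comment on the proofs. From \cite{GKT2} we take the idea of prescribing the frequencies and recovering the gaps as second differences. In Section \ref{criterion} we combine it with a convex envelope to obtain an exact criterion. It asks how well a number $\beta$ is approximated from below by $n^2\alpha$ modulo one, $n\le N$, for {\em all} large $N$. Uniform approximation problems of this kind were studied for the sequence $n\alpha$ in \cite{KL} and for random points in \cite{KLP}. Section \ref{distribution} treats the sequence $n^2\alpha$. There we use Weyl's method \cite{We}, a variance argument familiar from the study of pair correlations (cf. \cite{RS}, \cite{TW}), and Burgess's bound \cite{Bu} (Appendix \ref{appendix}). The theorems are deduced in Section \ref{applications}.

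\medskip
\noindent
{\em Notation.} For $x\in\R$, $\|x\|$ is the distance to $\Z$ and $\langle x\rangle$ is the number in $(0,1]$ with $x-\langle x\rangle\in\Z$. Congruences without a modulus are modulo one. We write $|E|$ for Lebesgue measure and $A\ll B$ for $A=O(B)$.

\section{Periodicity criterion}\label{criterion}

In this section and the next, $\alpha$ is irrational. For $\beta\in\R$ put
$$
d_N(\beta):=\min_{1\le n\le N}\langle\beta-n^2\alpha\rangle\,,\qquad
\tau_\alpha(\beta):=\sup\{\tau\ge0\,|\,d_N(\beta)=O(N^{-\tau})\}\,.
$$
The sequence $d_N(\beta)$ is positive and nonincreasing. It tends to zero because $(n^2\alpha)$ is dense modulo one \cite{We}.

\begin{proposition}\label{exact}
Let $M>0$ and $\beta:=\alpha M$. There is a solution $u_M\in\cP_T\cap L^2_{r,0}$ of mass $M$ such that for every $s>0$ the following are equivalent:\\
(a) $u_M\in H^s_{r,0}$;\\
(b) $\cP_T\cap H^s_{r,0}$ contains a solution of mass $M$;\\
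(c) $\sum_{N\ge1}N^{2s-1}d_N(\beta)<\infty$.
\end{proposition}

\begin{proof}
For a solution of mass $M$ set
\begin{equation}\label{rho}
\rho_n:=2\sum_{k>n}(k-n)\gamma_k\,,\qquad n\ge0\,.
\end{equation}
By \eqref{flow} and \eqref{mass}, $\rho_0=M$ and $\omega_n=n^2-M+\rho_n$. So the solution is $T$--periodic if and only if
\begin{equation}\label{periodic}
\alpha\rho_n\equiv\beta-n^2\alpha\qquad\text{whenever }\gamma_n>0\,.
\end{equation}

To construct $u_M$, let $r_0:=M$ and $r_n:=\langle\beta-n^2\alpha\rangle/\alpha$ for $n\ge1$. Let $(\rho_n)_{n\ge0}$ be the largest convex sequence with $\rho_n\le r_n$ for all $n$. It is positive: for $c=\min_{k\le n}r_k$, the affine sequence $k\mapsto c(1-k/(n+1))$ lies below $(r_k)$ and is positive at $n$. Since $\liminf r_n=0$, convexity forces $(\rho_n)$ to decrease to $0$. Define
$$
\gamma_n:=\tfrac12(\rho_{n-1}-2\rho_n+\rho_{n+1})\ge0\,,\qquad n\ge1\,.
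$$
Summing twice gives \eqref{rho}. As all $\rho_n$ are positive, infinitely many $\gamma_n$ are positive. If $n=0$ or $\gamma_n>0$, then $\rho_n=r_n$, for otherwise $\rho_n$ could be increased slightly without losing convexity. Hence $2\sum k\gamma_k=M$ and \eqref{periodic} holds. We take $u_M:=\Phi^{-1}((\sqrt{\gamma_n})_{n\ge1})$.

Assume (c). Since $(\rho_n)$ decreases, $\rho_N\le d_N(\beta)/\alpha$. By \eqref{rho},
$$
\sum_{k\ge2}k^{2s+1}\gamma_k\ll\sum_{k\ge2}\gamma_k\sum_{N=1}^{k-1}N^{2s-1}(k-N)=\frac12\sum_{N\ge1}N^{2s-1}\rho_N<\infty\,.
$$
This is (a), and (a) implies (b).

Finally, take a solution as in (b) and define $\rho_n$ by \eqref{rho}. For large $N$, let $n\le N$ be maximal with $\gamma_n>0$. Since $\rho_n>0$, \eqref{periodic} gives
$$
d_N(\beta)\le\alpha\rho_n\le2\alpha\sum_{k>N}k\gamma_k\,.
$$
Multiplying by $N^{2s-1}$ and summing yields (c).
\end{proof}

By monotonicity, (c) implies $N^{2s}d_N(\beta)\to0$. Since $d_N$ has period one in $\beta$, we conclude that
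\begin{equation}\label{sigma tau}
\sigma(T,M)=\tfrac12\tau_\alpha(\alpha M)\,,\qquad \sigma(T)=\tfrac12\sup_{\beta\in\R}\tau_\alpha(\beta)\,.
\end{equation}
The following two lemmas eliminate $\beta$.

\begin{lemma}\label{chain}
Let $0<\tau_*\le\infty$. Assume that for all $\tau<\tau_*$ and $m\ge1$ there are infinitely many $n$ with $\langle(n^2-m^2)\alpha\rangle\le n^{-\tau}$. Then $\tau_\alpha(\beta)\ge\tau_*$ for some $\beta$.
\end{lemma}

\begin{proof}
Let $\tau_p>0$ increase strictly to $\tau_*$. Put $n_1:=1$, $\eta_0:=1$, and choose $n_{p+1}>n_p$ inductively so that
$$
\e_p:=\langle(n_{p+1}^2-n_p^2)\alpha\rangle\le\eta_p:=n_{p+1}^{-\tau_p}\le\eta_{p-1}/2\,.
$$
For $\beta:=\alpha+\sum_p\e_p$ one has $\beta-n_p^2\alpha\equiv\sum_{j\ge p}\e_j\in(0,2\eta_p]$. Thus $d_N(\beta)\le2N^{-\tau_p}$ for $n_p\le N<n_{p+1}$.
\end{proof}

\begin{lemma}\label{jump}
For all $\beta\in\R$ and $L\in\N$ there are integers $1\le m\le L<n$ with $\langle(n^2-m^2)\alpha\rangle<d_{n-1}(\beta)$.
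\end{lemma}

\begin{proof}
Let $m$ realize the minimum $d_L$ and let $n$ be minimal with $d_n<d_L$. Then $\langle(n^2-m^2)\alpha\rangle=d_L-d_n<d_L=d_{n-1}$.
\end{proof}

\section{Distribution of $n^2\alpha$ modulo one}\label{distribution}

\noindent
{\bf Typical $\beta$.} For $K\ge2$ and $N\in\N$ let
$$
\phi(x):=K\max(1-K\|x\|,0)\,,\qquad F(\beta):=\sum_{n=1}^N\phi(\beta-n^2\alpha)\,.
$$
The next lemma is a standard consequence of Weyl's method.

\begin{lemma}\label{Weyl}
Let $q$ be the denominator of a convergent of $\alpha$ and $0<\e<1/2$. Then
$$
\int_0^1|F-N|^2\,d\beta+\frac1K\sup|F-N|^2\ll_\e(KNq)^\e\Big(\frac{KN^2}q+KN+q\Big)\,.
$$
\end{lemma}

\begin{proof}
Let $S(x):=\sum_{n\le N}e^{2\pi in^2x}$. Squaring gives
$$
|S(x)|^2\le N+2\sum_{1\le j<N}\min(N,\|2jx\|^{-1})\,.
$$
We use the divisor bound and the classical estimate (cf. \cite[Chapter 3]{Da})
$$
\sum_{1\le k\le X}\min(N,\|k\alpha\|^{-1})\ll(X/q+1)(N+q\log2q)\,.
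$$
They yield, for $Y\ge1$,
\begin{equation}\label{mean square}
\sum_{1\le h\le Y}|S(h\alpha)|^2\ll_\e(YNq)^\e(YN^2/q+YN+q)\,.
\end{equation}
The Fourier coefficients of $\phi$ satisfy $\widehat\phi(0)=1$, $0\le\widehat\phi(h)\le\min(1,K^2/h^2)$, and $\sum_h\widehat\phi(h)=K$. By Parseval's identity and the Cauchy--Schwarz inequality, both terms in the lemma are at most $\sum_{h\ne0}\widehat\phi(h)|S(h\alpha)|^2$. Now apply \eqref{mean square} with $Y=2^jK$, $j\ge0$.
\end{proof}

If $v>w$, consecutive denominators of convergents eventually satisfy $q_{k+1}\le q_k^v$. Hence
\begin{equation}\label{denominator}
\text{for large $Q$, some $q_k$ lies in }[Q^{1/v},Q]\,.
\end{equation}

\begin{proposition}\label{typical beta}
For almost every $\beta$, one has $\tau_\alpha(\beta)=\min(1,2/w)$, and $Nd_N(\beta)$ does not tend to $0$.
\end{proposition}

\begin{proof}
We consider $\beta\in[0,1)$. Suppose $0<\tau<\min(1,2/w)$. Choose $v>w$ and $\eta>0$ with $\tau+\eta\le\min(1,(2-\eta)/v)$. Take $K=N^\tau$, and take $q$ from \eqref{denominator} with $Q=N^{2-\eta}$. If $d_N(\beta)>2/K$, then $F(\beta-1/K)=0$. So Lemma \ref{Weyl} gives
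$$
|\{d_N>2N^{-\tau}\}|\ll N^{\eta/2}\Big(\frac Kq+\frac KN+\frac q{N^2}\Big)\ll N^{-\eta/2}\,.
$$
By the Borel--Cantelli lemma along $N=2^j$ and monotonicity, $\tau_\alpha(\beta)\ge\tau$ almost everywhere.

For any $\e>0$, the set $\{d_N\le\e/N\}$ has measure at most $\e$. By Fatou's lemma, $\{Nd_N\to0\}$ is a null set. In particular $\tau_\alpha(\beta)\le1$ almost everywhere.

Finally let $2<v<w$ and $0<\eta<1$. Take any of the infinitely many $q$ with $|q\alpha-a|<q^{-v}$, and let $N=\lfloor q^{(v-\eta)/2}\rfloor$. All $n^2\alpha$, $n\le N$, lie within $q^{-1-\eta}$ of $q^{-1}\Z$. Hence $|\{d_N\le q^{-1-\eta}\}|\le4q^{-\eta}$. By Fatou's lemma, almost every $\beta$ satisfies $d_N(\beta)>q^{-1-\eta}$ for infinitely many of these $q$, so that $\tau_\alpha(\beta)\le2(1+\eta)/(v-\eta)$. Let $v\to w$ and $\eta\to0$.
\end{proof}

\noindent
{\bf Well approximable $\alpha$.} When $w$ is large, special values of $\beta$ do much better than typical ones.

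\begin{proposition}\label{special beta}
(i) There is $\beta$ with $\tau_\alpha(\beta)\ge w_--1$.\\
(ii) If $w_+>2$, there is $\beta$ with $\tau_\alpha(\beta)\ge(4w_+-1)/(4w_++1)$. For $w_+=\infty$ this quotient is understood as $1$.
\end{proposition}

\begin{proof}
We fix $m$ and verify the hypothesis of Lemma \ref{chain}.

(i) We may assume $1<v<w_-$. Let $0<q\alpha-a<q^{-v}$ with $q\ge m$, and put $n:=q+m\le2q$. Then
$$
(n^2-m^2)\alpha\equiv(q+2m)(q\alpha-a)\in(0,3q^{1-v})\,.
$$
Letting $v\to w_-$, we obtain every exponent below $w_--1$.

(ii) Here the choice $n=q+m$ produces an error of the wrong sign, so we move to another residue class. Let $2<v<w_+$ and $1/4<g<1$. There are coprime $a,q$ with $q$ arbitrarily large and
$$
q\alpha=a-1/Q\,,\qquad Q>q^v\,.
$$
By Lemma \ref{squares} there are integers $\ell$ and $1\le j\le q^g$ with $a\ell^2\equiv am^2+j\pmod q$. Put $X:=(m^2+jQ)^{1/2}$. For large $q$ one has $2q\le X$ and $X^2\le2Q^{1+g/v}$. Choose $n\equiv\ell\pmod q$ with $X-q\le n<X$. Then
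$$
(n^2-m^2)\alpha\equiv\frac jq-\frac{n^2-m^2}{qQ}=\frac{X^2-n^2}{qQ}\in\Big(0,\frac{2X}Q\Big]\,,
$$
and
\begin{equation}\label{g exponent}
2X/Q\ll n^{-(v-g)/(v+g)}\,.
\end{equation}
Since $n\ge q$, there are infinitely many such $n$. Let $v\to w_+$ and $g\to1/4$.
\end{proof}

\begin{proposition}\label{Liouville}
There is an irrational $\alpha>0$ with $w_+=\infty$ such that $\tau_\alpha(\beta)\le1$ for all $\beta$.
\end{proposition}

\begin{proof}
Let $\psi(n):=1/(n\log^2(n+2))$, a decreasing summable sequence. For $m<n$ write $D:=n^2-m^2$ and
$$
B_{m,n}:=\{x\in\R\,|\,\langle Dx\rangle\le\psi(n)\}\,.
$$
Call $x$ {\em $L$--free} if $x\notin B_{m,n}$ whenever $1\le m\le L<n$. A rational number $a/q$ is $L$--free as soon as $\psi(L)<1/q$.

{\em Step 1.} Let $x=a/q$ be $L$--free for all $L$ in a finite set $\mathcal L$. We claim that there are rational numbers $y<x$, arbitrarily close to $x$, with the same property. We only consider pairs with $m\le L<n$ for some $L\in\mathcal L$. For each $n$ there are at most $L^*:=\max\mathcal L$ of them.

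Choose $n_1$ with $\psi(n_1)\le1/(2q)$ and $(1+4q)L^*\sum_{n>n_1}\psi(n)<1/2$. The function $\langle\cdot\rangle$ is left continuous. So for all small $\delta\in(0,1)$, the interval $I:=(x-\delta,x)$ misses the sets $B_{m,n}$ with $n\le n_1$. Let $n>n_1$. If $D\delta\le1/(2q)$, then $\langle Dy\rangle>1/(2q)$ on $I$, and $I$ misses $B_{m,n}$. Otherwise
$$
|I\cap B_{m,n}|\le(D\delta+2)\psi(n)/D\le(1+4q)\delta\psi(n)\,.
$$
Thus the sets $B_{m,n}$ cover less than half of $I$.

Choose $n_2$ with $L^*\sum_{n>n_2}\psi(n)<\delta/4$. Removing from $I$ the sets $B_{m,n}$ with $n\le n_2$ leaves finitely many intervals of total length greater than $\delta/2$. For a large prime $p$, they contain more than $p\delta/2$ fractions $k/p$. Each $B_{m,n}$ contains at most $p\psi(n)$ of these fractions: it contains none if $p$ divides $D$, and otherwise $k\mapsto Dk$ is injective modulo $p$. So some fraction avoids all $B_{m,n}$, which proves the claim.

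{\em Step 2.} Starting from $x_1=2$ and $\delta_0=1$, we obtain inductively integers $L_1<L_2<\cdots$ and reduced fractions $x_k=a_k/q_k$ such that $x_k$ is $L_j$--free for all $j\le k$ and
$$
0<\delta_k:=x_k-x_{k+1}\le\tfrac12\min(q_k^{-k},\delta_{k-1})\,.
$$
The limit $\alpha\ge1$ satisfies $0<x_k-\alpha\le q_k^{-k}$, and $q_k\to\infty$. Hence $\alpha$ is irrational and $w_+=\infty$. Since $x\mapsto\langle Dx\rangle$ is continuous at $\alpha$, one has $\langle D\alpha\rangle\ge\psi(n)$ whenever $m\le L_k<n$. By Lemma \ref{jump}, every $\beta$ satisfies $d_{n-1}(\beta)>\psi(n)$ for infinitely many $n$.
\end{proof}

\noindent
{\bf Typical $\alpha$.} Let $0<\kappa\le1/2$. We say that $\alpha$ has property $(E_\kappa)$ if for every $\e>0$ there is $C$ such that the following holds for all $N$:
\begin{equation}\label{E}
\begin{gathered}
\text{each arc of $\R/\Z$ of length $N^{\kappa-1}$ contains $n^2\alpha$}\\
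\text{for at most $CN^{\kappa+\e}$ integers $1\le n\le N$.}
\end{gathered}
\end{equation}
If $w=1$, then $(E_{1/2})$ holds. Indeed, take $K=N^{1/2}$ in Lemma \ref{Weyl}, and take $q$ from \eqref{denominator} with $Q=N$ and $v$ close to $1$. This gives $\sup F\ll N^{1+\e}$, while $\phi\ge K/2$ on an arc of length $1/K$.

\begin{proposition}\label{typical alpha}
Outside a null set, every $\alpha$ with property $(E_\kappa)$ satisfies $\tau_\alpha(\beta)\le3/(3-\kappa)$ for all $\beta$.
\end{proposition}

\begin{proof}
We may restrict to $\alpha\in[0,1)$. Fix $\tau>3/(3-\kappa)$. It suffices to show that almost no $\alpha$ with $(E_\kappa)$ admits a $\beta$ with $d_N(\beta)=O(N^{-\tau})$. Choose $\mu>1$ so close to $1$ that
$$
\theta:=\frac{2+\mu}{3-\kappa}>1\qquad\text{satisfies}\qquad\mu\theta<\tau\,,
$$
and put $\e:=(\mu-1)/2$.

{\em Step 1.} Suppose that $d_N(\beta)=O(N^{-\tau})$. The set $R$ of all $n$ with $\langle\beta-n^2\alpha\rangle=d_n(\beta)$ is infinite. Given $n\in R$, let $m$ realize the minimum $d_N(\beta)$ for $N=\lfloor n^{1/\theta}\rfloor$. Then $m\in R$ and $\|(n^2-m^2)\alpha\|\le d_N(\beta)\ll n^{-\tau/\theta}$. So there is an integer $L\ge2$ such that
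\begin{equation}\label{ancestor}
\begin{gathered}
\text{for each $n\in R$ with $n\ge L$ there is $m\in R$}\\
\text{with $m\le n^{1/\theta}$ and $\|(n^2-m^2)\alpha\|\le n^{-\mu}$.}
\end{gathered}
\end{equation}
Fix $C,L\in\N$ with $L\ge2$, and let $\mathcal D$ be the set of $\alpha\in[0,1)$ satisfying \eqref{E} with these $C$ and $\e$. It suffices to show that almost no $\alpha\in\mathcal D$ admits an infinite set $R\subset\N$ with \eqref{ancestor}.

{\em Step 2.} Let $\ell_n$ be the largest number $2^{-j}\le n^{-2-\mu}$, $j\in\Z$. An {\em $n$--cell} is an interval $[k\ell_n,(k+1)\ell_n)\subset[0,1)$ with $k\in\Z$. We define sets $G_n$ inductively. For $n<L$, $G_n$ is the union of the $n$--cells which meet $\mathcal D$. For $n\ge L$, it is the union of the $n$--cells which contain a point $\alpha\in\mathcal D$ such that
$$
\alpha\in G_m\quad\text{and}\quad\|(n^2-m^2)\alpha\|\le n^{-\mu}\qquad\text{for some }m\le n^{1/\theta}\,.
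$$
If $\alpha\in\mathcal D$ satisfies \eqref{ancestor}, then by induction $\alpha\in G_n$ for all $n\in R$. By the Borel--Cantelli lemma, it remains to prove that $\sum|G_n|<\infty$.

For $m<n$, every $n$--cell lies in one $m$--cell. Moreover $n^2\ell_n\le n^{-\mu}$. Hence, for $n\ge L$,
\begin{equation}\label{inclusion}
G_n\subset\bigcup_{m\le n^{1/\theta}}G_m\cap A_{m,n}\,,\qquad A_{m,n}:=\{x\,|\,\|(n^2-m^2)x\|\le2n^{-\mu}\}\,.
\end{equation}

{\em Step 3.} Let $N$ be large and $m\le(2N)^{1/\theta}$, so that $m\le N/2$. We claim that every $m$--cell $I\subset G_m$ satisfies
\begin{equation}\label{key}
\sum_{N\le n<2N}|I\cap A_{m,n}|\ll N^{-\e}|I|\,,
\end{equation}
with a constant independent of $N$, $m$ and $I$. Here $D:=n^2-m^2$ lies between $N^2/2$ and $4N^2$. The set $A_{m,n}$ consists of intervals of length $4n^{-\mu}/D$ centered at the points of $D^{-1}\Z$. Therefore
\begin{equation}\label{one n}
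|I\cap A_{m,n}|\ll N^{-\mu}(|I|+N^{-2})\,.
\end{equation}
If $|I|\ge N^{-2}$, this gives \eqref{key}.

If $|I|<N^{-2}$, we show that few $n$ contribute. By the choice of $\theta$,
$$
|I|\ge\tfrac12m^{-2-\mu}\ge\tfrac12(2N)^{\kappa-3}\,.
$$
By construction, $I$ contains a point $\alpha_0\in\mathcal D$. If $I$ meets $A_{m,n}$, then
$$
\|n^2\alpha_0-m^2\alpha_0\|\le4N^2|I|+2N^{-\mu}\ll N^2|I|\,.
$$
This confines $n^2\alpha_0$ to an arc which is covered by $O(N^{3-\kappa}|I|)$ arcs of length $(2N)^{\kappa-1}$. By \eqref{E}, there are $O(N^{3+\e}|I|)$ such $n$. By \eqref{one n}, each of them contributes $O(N^{-2-\mu})$. Since $1+\e-\mu=-\e$, the claim follows.

Let $\Sigma(N):=\sum_{n<N}|G_n|$. By \eqref{inclusion} and \eqref{key},
$$
\Sigma(2N)\le\big(1+O(N^{-\e})\big)\Sigma(N)
$$
for large $N$. Iterating along the powers of $2$ shows that $\Sigma$ is bounded.
\end{proof}

\section{Applications}\label{applications}

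\noindent
{\bf Periodic solutions.} We now translate the results of Section \ref{distribution} by means of Proposition \ref{exact} and \eqref{sigma tau}.

\begin{proof}[Proof of Theorem \ref{typical mass}]
Apply Proposition \ref{typical beta} with $\beta=\alpha M$. A solution in $\cP_T\cap H^{1/2}_{r,0}$ of mass $M$ would force $Nd_N(\beta)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every period}]
(i) If $w\le2$, Theorem \ref{typical mass} gives $\sigma(T)\ge1/2$. If $w=w_->2$, so does Proposition \ref{special beta}(i). In the remaining case $w=w_+>2$, Theorem \ref{typical mass} and Proposition \ref{special beta}(ii) give
$$
\sigma(T)\ge\max\Big(\frac1w\,,\frac{4w-1}{8w+2}\Big)\,.
$$
For $w=\infty$ this is $1/2$. The first term decreases in $w$ and the second increases. They agree at $w=(9+\sqrt{113})/8$, where their value is $(\sqrt{113}-9)/4$.

(ii) For $\alpha$ as in Proposition \ref{Liouville} one has $\sigma(T)\le1/2$, and equality holds by (i).

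(iii) Let $\alpha=a/q$. Put $n_0:=0$ and, for $p\ge1$,
$$
n_p:=3^pq\,,\qquad b_p:=\frac1{2\alpha(n_p-n_{p-1})}\,,\qquad\gamma_{n_p}:=b_p-b_{p+1}>0\,.
$$
All other gaps are zero. Since $\gamma_{n_p}\ll1/n_p$, the sum $\sum n^{1+2s}\gamma_n$ converges for every $s<0$. For $n_{p-1}<j\le n_p$ one has $\sum_{k\ge j}\gamma_k=b_p$. Hence
$$
\sum_{k\ge1}\min(k,n_p)\gamma_k=\sum_{j=1}^{n_p}\sum_{k\ge j}\gamma_k=\frac p{2\alpha}\,.
$$
So $\alpha\omega_{n_p}=\alpha n_p^2-p$ is an integer, and any solution with these gaps is $T$--periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical period}]
Almost every $\alpha$ has $w=1$, and hence property $(E_{1/2})$. The lower bound is contained in Theorem \ref{every period}(i). Proposition \ref{typical alpha} gives $\tau_\alpha(\beta)\le6/5$ for all $\beta$, which is the upper bound.
\end{proof}

The two conditional statements of Remark \ref{open} follow from these proofs, by letting $g\to0$ in \eqref{g exponent} and $\kappa\to0$ in Proposition \ref{typical alpha}.

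\begin{proof}[Proof of Theorem \ref{smooth}]
(i) The lower bound follows from Proposition \ref{special beta}(i). If $v>w_-$, then $\langle D\alpha\rangle\gg D^{-v}$ for all $D\in\N$. By Lemma \ref{jump}, every $\beta$ satisfies $d_{n-1}(\beta)\gg n^{-2v}$ for infinitely many $n$. Hence $\tau_\alpha(\beta)\le2w_-$.

(ii) Necessity follows from (i). If $w_-=\infty$, Proposition \ref{special beta}(i) provides $\beta$ with $\tau_\alpha(\beta)=\infty$. Choose $M>0$ with $\alpha M\equiv\beta$. Then $u_M$ lies in every Sobolev space. The set of such $\alpha$ is null, and it is the intersection over $k\in\N$ of the dense open sets $\bigcup_{q\ge k}\bigcup_{a\in\Z}(a/q,\,a/q+q^{-k-1})$.

(iii) By Liouville's inequality, $\langle D\alpha\rangle\gg1/D$. By Lemma \ref{jump}, $N^2d_N(\beta)$ does not tend to zero for any $\beta$. So $\cP_T\cap H^1_{r,0}$ is empty.

Let $\alpha'>\alpha$ be the conjugate of $\alpha$ and let $\eta>1$ be a unit of $\Q(\alpha)$ of norm one. Choose $c\in\N$ so that $c\alpha$ is an algebraic integer. The integers $n_k:=c(\eta^k+\eta^{-k})$ satisfy
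$$
2c^2\alpha-n_k^2\alpha=c^2(\alpha'-\alpha)\eta^{-2k}-{\rm Tr}(c^2\alpha\eta^{2k})\,,
$$
and the trace is an integer. Since $n_{k+1}\le\eta n_k$, we get $d_N(2c^2\alpha)=O(N^{-2})$. So the solution $u_M$ with $M=2c^2$ lies in $H^s_{r,0}$ for all $s<1$.
\end{proof}

\begin{remark}\label{mean}
If the mean may be chosen freely, smooth infinite gap solutions exist for {\em every} period $T>0$. Indeed, let $u$ be a solution with mean zero. Then $c+u(t,x-2ct)$ is a solution with mean $c$. Translation by $\xi$ is the Hamiltonian flow of $M(u)/2$ at time $\xi$, so it multiplies $\zeta_n$ by $e^{in\xi}$. Thus the new solution is $T$--periodic if \eqref{periodic} holds with $n^2\alpha$ replaced by $x_n:=\alpha(n^2-2cn)$. For $m,k\in\N$, the set of $c$ such that $\langle x_n-x_m\rangle<n^{-k}$ for some $n>m+k$ is open and dense. For $c$ in the intersection of these sets, Lemma \ref{chain} with $\tau_*=\infty$ and the construction of $u_M$ apply verbatim to $(x_n)$.
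\end{remark}

\noindent
{\bf Quasiperiodic solutions.} With two or more basic frequencies the arithmetic obstruction disappears, because the group $\nu\cdot\Z^r$ is dense in $\R$.

\begin{proof}[Proof of Theorem \ref{quasi}]
Let $v\in H^s_{r,0}$ have $\gamma_n(v)>0$ for all $n$, and let $0<\e<1$. Put $e_n:=\e2^{-n}\gamma_n(v)$ and $\eta_0:=0$. For $n\ge1$ choose $\eta_n\in\R$ and $k^{(n)}\in\Z^r$ with
$$
\omega_n(v)+\eta_n=k^{(n)}\cdot\nu\,,\qquad|\eta_n|\le\tfrac12\min_{1\le k\le n+1}e_k\,.
$$
Define $\gamma_n:=\gamma_n(v)+\frac12(\eta_{n-1}-2\eta_n+\eta_{n+1})$. Then $|\gamma_n-\gamma_n(v)|\le e_n$. Since $\eta_n\to0$,
$$
\sum_{k\ge1}\min(k,n)(\gamma_k-\gamma_k(v))=\frac12\sum_{j=1}^n(\eta_{j-1}-\eta_j)=-\frac{\eta_n}2\,.
$$
By \eqref{flow}, the frequencies for the gaps $\gamma_n$ are $k^{(n)}\cdot\nu$. Set $\zeta_n:=(\gamma_n/\gamma_n(v))^{1/2}\zeta_n(v)$ and
$$
U(\varphi):=\Phi^{-1}\big((\zeta_ne^{ik^{(n)}\cdot\varphi})_{n\ge1}\big)\,.
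$$
Then $U$ is continuous and $U(t\nu)$ solves \eqref{BO}. As $|\zeta_n-\zeta_n(v)|\le\e|\zeta_n(v)|/2$, the initial value $U(0)$ has positive gaps, belongs to the same Sobolev spaces as $v$, and tends to $v$ as $\e\to0$. Finally, among the $v$ with positive gaps, the smooth ones are dense in $H^s_{r,0}$, and so are those in no $H^{s'}_{r,0}$ with $s'>s$. This is seen by modifying the tail of the sequence $\Phi(v)$.
\end{proof}

\appendix

\section{Gaps between squares}\label{appendix}

In this appendix we derive the consequence of Burgess's bound which was used in Proposition \ref{special beta}. The argument is standard. Burgess \cite{Bu} proved that for a nonprincipal character $\chi$ to a cubefree modulus $f$, any $r\in\N$ and $\e>0$, and any interval $I$ of at most $J$ integers,
\begin{equation}\label{Burgess}
\sum_{x\in I}\chi(x)\ll_{r,\e}J^{1-1/r}f^{(r+1)/(4r^2)+\e}\,.
\end{equation}

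\begin{lemma}\label{squares}
Let $g>1/4$ and let $q$ be large in terms of $g$. For any $a$ coprime to $q$ and any $x_0\in\Z$, there are integers $\ell$ and $1\le j\le q^g$ with $x_0+j\equiv a\ell^2\pmod q$.
\end{lemma}

\begin{proof}
Let $J:=\lfloor q^g\rfloor$ and $I:=\{x_0+1,\dots,x_0+J\}$. If $q$ has $t$ distinct prime factors, there are at most $2^{t+1}$ real characters modulo $q$, and $2^t\ll_\e q^\e$. The sum of $\chi(ax)$ over these characters vanishes unless $ax$ is the square of a unit modulo $q$. In that case $x\equiv a\ell^2\pmod q$ for some $\ell$. So it suffices to show that
$$
\sum_{\chi\ {\rm real}}\chi(a)\sum_{x\in I}\chi(x)>0\,.
$$
The principal character contributes $J\varphi(q)/q+O(2^t)$, and $\varphi(q)/q\ge2^{-t}$.

Any other $\chi$ is induced by a real primitive character $\chi^*$ of conductor $2^ef>1$, where $e\le3$ and $f$ is odd and squarefree. By M\"obius inversion,
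$$
\Big|\sum_{x\in I}\chi(x)\Big|\le\sum_{b\mid q,\ b\ {\rm squarefree}}\Big|\sum_{y:\,by\in I}\chi^*(y)\Big|\,.
$$
If $f=1$, the inner sums are bounded. If $f>1$, split $y$ into residue classes modulo $8$. Each class gives, up to a factor $0$ or $\pm1$, a sum of the Jacobi symbol modulo $f$ over an interval of at most $J$ integers. As $g>1/4$, \eqref{Burgess} with $r$ large bounds such a sum by $O(Jq^{-\eta})$ for some $\eta=\eta(g)\in(0,g)$. The nonprincipal characters thus contribute $O(4^tJq^{-\eta})$, which is negligible compared with $2^{-t}J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} {\sc D. Ambrose, J. Wilkening}, {\em Global paths of time-periodic solutions of the Benjamin--Ono equation connecting pairs of traveling waves}, Commun. Appl. Math. Comput. Sci. 4(2009), 177--215

\bibitem{Ba} {\sc L. Baroni}, {\em Kronecker flow on the infinite torus}, arXiv:2604.02213

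\bibitem{Bu} {\sc D. Burgess}, {\em On character sums and $L$-series. II}, Proc. London Math. Soc. (3) 13(1963), 524--536

\bibitem{Da} {\sc H. Davenport}, {\em Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge University Press, 2005

\bibitem{DK} {\sc S. Dobrokhotov, I. Krichever}, {\em Multi-phase solutions of the Benjamin--Ono equation and their averaging}, Math. Notes 49(1991), 583--594

\bibitem{GK} {\sc P. G\'erard, T. Kappeler}, {\em On the integrability of the Benjamin--Ono equation on the torus}, Comm. Pure Appl. Math. 74(2021), 1685--1747

\bibitem{GKT1} {\sc P. G\'erard, T. Kappeler, P. Topalov}, {\em Sharp well-posedness results of the Benjamin--Ono equation in $H^s(\T,\R)$ and qualitative properties of its solutions}, Acta Math. 231(2023), 31--88

\bibitem{GKT2} {\sc P. G\'erard, T. Kappeler, P. Topalov}, {\em On the Benjamin--Ono equation on $\T$ and its periodic and quasiperiodic solutions}, J. Spectr. Theory 12(2022), 169--193; theorem numbers refer to arXiv:2103.09291

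\bibitem{KL} {\sc D. H. Kim, L. Liao}, {\em Dirichlet uniformly well-approximated numbers}, arXiv:1508.00520

\bibitem{KLP} {\sc H. Koivusalo, L. Liao, T. Persson}, {\em Uniform random covering problems}, arXiv:2103.01595

\bibitem{RS} {\sc Z. Rudnick, P. Sarnak}, {\em The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. 194(1998), 61--70

\bibitem{SI} {\sc J. Satsuma, Y. Ishimori}, {\em Periodic wave and rational soliton solutions of the Benjamin--Ono equation}, J. Phys. Soc. Japan 46(1979), 681--687

\bibitem{TW} {\sc N. Technau, A. Walker}, {\em On the triple correlations of fractional parts of $n^2\alpha$}, arXiv:2005.01490

\bibitem{We} {\sc H. Weyl}, {\em \"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. 77(1916), 313--352

\bibitem{Wi} {\sc J. Wilkening}, {\em An infinite branching hierarchy of time-periodic solutions of the Benjamin--Ono equation}, arXiv:0811.4209

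\end{thebibliography}
\end{document}
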